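\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cb}{\mathbf{c}}

\begin{document}

\title[A rational function and the constant of analyticity]
{An explicit rational function and the constant of analyticity of $\ell_1^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of J.~T.~Rodr\'iguez that the
constant of analyticity of the real space $\ell_1^2$ satisfies
$\frac1\cb\le\A(\ell_1^2)\le\frac12+\frac1{2\cb}<1$, where $\cb$ is the Bochnak
complexification constant of the space. In place of almost extremal polynomials
we use a single rational function, the real part of $1/(1-x^2+y^2-4ixy)$. At the
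origin it has radius of uniform convergence one and radius of analyticity at
most $\sqrt{2/3}$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the loss of convergence that a real power series may suffer
when it is expanded about a new centre. We begin with the notions needed to
measure this loss.

Let $X$ be a real Banach space. A \textbf{continuous $k$-homogeneous polynomial}
$P:X\to\R$ is the restriction to the diagonal of a continuous $k$-linear form.
These polynomials form a space $\mathcal P(^kX)$, normed by
$\|P\|=\sup_{\|x\|\le1}|P(x)|$. A real function $f$ on an open subset of $X$ is
\textbf{analytic} if about each point $a$ of its domain it has a \textbf{power
series}
\[
f(a+h)=\sum_{k=0}^\infty P_k(h),\qquad P_k\in\mathcal P(^kX),
\]
valid uniformly for small $h$. The \textbf{radius of uniform convergence} of
this series is given by the Cauchy--Hadamard formula
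\[
R(f,a)=\Big(\limsup_{k\to\infty}\|P_k\|^{1/k}\Big)^{-1}.
\]
When $f$ is the sum of a power series about the origin, its \textbf{radius of
analyticity} is
\[
R_A(f,0)=\inf\{\|a\|+R(f,a):\|a\|<R(f,0)\}.
\]
Over the complex numbers, Cauchy's estimates force the two radii to agree. Over
the reals, their worst ratio is recorded by the following constant (see
\cite{BRS,Ng}).

\begin{defi}
The \textbf{constant of analyticity} of a real Banach space $X$ is
\[
\A(X)=\inf\{R_A(f,0):R(f,0)=1\},
\]
where $f$ runs over the sums of power series about the origin of $X$.
\end{defi}

A universal lower bound for $\A(X)$ goes back to A.~E.~Taylor \cite{Ta}. It was
raised to $1/\sqrt2$ by P.~H\'ajek and M.~Johanis \cite{HJ} and by
M.~K.~Papadiamantis and Y.~Sarantopoulos \cite{PS}. The question of whether
$\A(X)$ can be smaller than one \cite[Problem 1.177]{HJ} was settled by
J.~T.~Rodr\'iguez \cite{Ro}, who proved Theorem~\ref{main} below for the space
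$\ell_1^2(\R)=(\R^2,\|\cdot\|_1)$. Recently, G.~A.~Mu\~noz-Fern\'andez and
D.~L.~Rodr\'iguez-Vidanes \cite[Theorem 7.1]{MR} identified $1/\A(X)$, for every
$X$, with a variant of the complexification constant. With the help of
pluripotential theory they obtained
$\A(\ell_1^2(\R))=\sqrt2\,e^{-2G/\pi}\approx0.7893$, where $G$ is Catalan's
constant.

Both works first relate $\A$ to an extremal problem over polynomials of all
degrees, and then need a separate result to see that the value of this problem
exceeds one. Here we bound $\A(\ell_1^2(\R))$ directly, by computing the Taylor
coefficients of one rational function along one line. The resulting bound is
good enough that a crude upper estimate for the complexification constant gives
the whole of Rodr\'iguez's theorem. The proof relies on no result from the works
just cited. The ideas it takes from them are listed after the proof.

\section{Main result}

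The Bochnak complexification of $\ell_1^2(\R)$ is $\ell_1^2(\CC)$, that is,
$\CC^2$ with the norm $|z|+|w|$ (see \cite{MST}). For
$P\in\mathcal P(^k\ell_1^2(\R))$, let $\widetilde P$ be the polynomial on $\CC^2$
with the same coefficients, and let $\|\widetilde P\|$ be its maximum modulus on
the unit ball of $\ell_1^2(\CC)$. The \textbf{complexification constants} of
$\ell_1^2(\R)$ are
\[
\cb_k=\sup\{\|\widetilde P\|:P\in\mathcal P(^k\ell_1^2(\R)),\ \|P\|\le1\},
\qquad
\cb=\limsup_{k\to\infty}\cb_k^{1/k}.
\]
In \cite{Ro} the latter is denoted by $\mathbf c_{\mathfrak b}(\ell_1^2(\R))$.

All we need to know about it is that
\begin{equation}\label{crude}
1\le\cb\le\sqrt2 .
\end{equation}
The first inequality is trivial. The second is known
\cite[Propositions 2.6 and 2.7]{DGR}, and here is a direct proof. Given
$P\in\mathcal P(^k\ell_1^2(\R))$ with $\|P\|\le1$, use the coordinates $z\pm iw$
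to write
\[
\widetilde P(z,w)=\sum_{j=0}^k b_j\,(z+iw)^j(z-iw)^{k-j}.
\]
The $b_j$ are Fourier coefficients of
$P(\cos\theta,\sin\theta)=\sum_j b_je^{i(2j-k)\theta}$. Since
$|\cos\theta|+|\sin\theta|\le\sqrt2$, they satisfy $|b_j|\le2^{k/2}$. As
$|z\pm iw|\le|z|+|w|$, we get $\cb_k\le(k+1)2^{k/2}$, and \eqref{crude} follows.

\begin{thm}[Rodr\'iguez]\label{main}
The constant of analyticity of $\ell_1^2(\R)$ satisfies
\[
\frac1\cb\le\A(\ell_1^2(\R))\le\frac12+\frac1{2\cb}<1 .
\]
\end{thm}

\begin{proof}
The lower bound is the usual application of Cauchy's estimates. Let
$f=\sum_kP_k$ have $R(f,0)=1$, and let $0<r<1/\cb$. By the root test,
$M=\sum_k\cb_k\|P_k\|r^k$ is finite. Hence $\widetilde f=\sum_k\widetilde P_k$ is
holomorphic and bounded by $M$ on the open ball of radius $r$ in $\ell_1^2(\CC)$.
Let $\sum_jQ_j$ be the power series of $f$ about a real point $a$ with
$\|a\|<r$. For every real unit vector $h$, the function
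$\zeta\mapsto\widetilde f(a+\zeta h)$ is holomorphic and bounded by $M$ on the
disc $|\zeta|<r-\|a\|$, and its Taylor coefficients are the numbers $Q_j(h)$.
Thus $\|Q_j\|\le M(r-\|a\|)^{-j}$, and so $\|a\|+R(f,a)\ge r$. This last
inequality is obvious when $\|a\|\ge r$. Therefore $R_A(f,0)\ge1/\cb$.

For the upper bound, put $q(x,y)=x^2-y^2+4ixy$. For real $x$ and $y$,
\[
|q(x,y)|^2=x^4+14x^2y^2+y^4=(|x|+|y|)^4-4|xy|\,(|x|-|y|)^2,
\]
so $|q(x,y)|\le(|x|+|y|)^2$. Since $q(1,0)=1$, each of the real
$2n$-homogeneous polynomials $\operatorname{Re}(q^n)$ has norm one.
Consequently
\[
f(x,y)=\sum_{n=0}^\infty\operatorname{Re}(q^n)
=\operatorname{Re}\frac1{1-q}
=\frac{1-x^2+y^2}{(1-x^2+y^2)^2+16x^2y^2}
\]
is analytic on the open unit ball and has $R(f,0)=1$.

Now let $\sum_jQ_j$ be the power series of this function about
$a=(1/\sqrt6,0)$. For small real $t$,
\[
\sum_{j=0}^\infty Q_j(0,1)\,t^j=f\Big(\frac1{\sqrt6},t\Big)
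=\frac{30+36t^2}{25+156t^2+36t^4}
=\frac1{1+6t^2}+\frac5{25+6t^2}.
\]
Expanding the two geometric series gives $Q_{2n}(0,1)=(-6)^n(1+5^{-2n-1})$. Hence
$\|Q_{2n}\|\ge6^n$, so that $R(f,a)\le1/\sqrt6$ and
\[
\A(\ell_1^2(\R))\le\|a\|+R(f,a)\le\frac2{\sqrt6}=\sqrt{\frac23}.
\]

Finally, $\cb<3/2$ by \eqref{crude}. Altogether,
\[
\frac1\cb\le\A(\ell_1^2(\R))\le\sqrt{\frac23}<\frac56<\frac12+\frac1{2\cb}.
\]
This chain also shows that $1/\cb<1$, which is the remaining inequality
$\frac12+\frac1{2\cb}<1$.
\end{proof}

Several ingredients of the example have earlier sources. Summing the powers of a
norm one polynomial and moving the centre along the first axis is the scheme of
\cite{Ro}, where it is also suggested that an explicit polynomial might give a
better bound. Bounding the new radius by a pole of the restriction to a line, in
our case $t=\pm i/\sqrt6$, is a device used in the proof of
\cite[Theorem 7.1]{MR}. Real parts of powers of a complex polynomial, namely
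$xy(x+iy)^2$, are evaluated at $(\frac12,\frac i2)$ in
\cite[Proposition 2.6]{DGR} to obtain $\cb\ge\sqrt[4]2$.

What the present proof adds is the quadratic $q$, together with the observation
that this one example implies the theorem. There is then no almost extremal
polynomial or norming point to choose, no complex argument to adjust, and no
limit of examples to take. The inequality $\cb>1$ is no longer an input either:
it comes out of the proof, in the form $\cb\ge\sqrt{3/2}$. Our bound
$\sqrt{2/3}\approx0.8165$ is smaller than the upper bound
$\frac12+\frac1{2\cb}\approx0.8947$ in the theorem, though it does not reach the
exact value $\A(\ell_1^2(\R))=1/\cb\approx0.7893$ found in \cite{MR}.

\end{document}
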